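\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Multiplicities in the Robin spectrum of a rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the largest initial interval of Robin parameters, $0<\sigma\le 3.5502\ldots$, on which the spectrum of the unit square has no multiplicities beyond those forced by symmetry, and show that for every $\sigma>0$ there are only finitely many such degeneracies. For any other rectangle, degeneracies occur for a dense set of $\sigma$. Nevertheless, the multiplicities are bounded for every rectangle and every $\sigma>0$, and at most a fixed power of $\log N$ of the first $N$ eigenvalues are degenerate, uniformly in both parameters. Outside a countable set of parameters, a non-square rectangle has only finitely many multiple eigenvalues, all of them double.
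\end{abstract}

\maketitle

\section{Statement of main results}

Given $L,\sigma>0$, consider the equation $-\Delta f=\lambda f$ on the rectangle $[0,1]\times[0,L]$, with the Robin condition $\partial f/\partial n+\sigma f=0$ on the boundary. Separation of variables shows that the eigenvalues are
\begin{equation}\label{eq:Lambda}
\Lambda_{L;n,m}(\sigma)=k_n(\sigma)^2+L^{-2}k_m(L\sigma)^2,\qquad n,m\ge0,
\end{equation}
where $k=k_n(\sigma)$ is the positive solution of
\begin{equation}\label{eq:secular}
k-2\arctan(\sigma/k)=\pi n .
\end{equation}
This is the usual secular equation $\tan k=2\sigma k/(k^2-\sigma^2)$ on $(n\pi,(n+1)\pi)$; see \cite[\S2]{RW}. When $L^2$ is rational, the Neumann spectrum ($\sigma=0$) has unbounded multiplicities. We ask what is left of them when $\sigma>0$.

By a \emph{degeneracy} we mean a quadruple of indices with
\[
\Lambda_{L;n,m}(\sigma)=\Lambda_{L;n',m'}(\sigma),\qquad (n',m')\ne(n,m),
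\]
where for $L=1$ we also require $(n',m')\neq(m,n)$. The common value is called a \emph{degenerate} eigenvalue. Let $\Sigma_L$ be the set of $\sigma>0$ for which a degeneracy exists.

\subsection{The square}

The main theorem of Rudnick and Wigman \cite[Theorem 1.1]{RW} says that $\Sigma_1$ misses some unspecified interval $(0,\sigma_0)$. They also observed that $\Sigma_1$ is not empty, and later proved an analogous theorem for the equilateral triangle \cite{RWtri}. Earlier, Gittins and Helffer \cite[Proposition 7.1]{GH} had shown that two distinct eigenvalue branches of the square meet at most once on $[0,\infty)$. In particular, branches that start from the same Neumann eigenvalue never meet again.

We obtain the optimal $\sigma_0$ and describe what happens beyond it. Put
\begin{equation}\label{eq:eps}
\eps_n(\sigma)=\pi^2n^2+4\sigma-k_n(\sigma)^2 .
\end{equation}
This function increases from $0$ to $\infty$, so for integers $n\ge0$, $j\ge1$ there is a unique $\sigma_{n,j}$ with $\eps_n(\sigma_{n,j})=\pi^2j$. The smallest of these numbers is $\sigma_*=\sigma_{0,1}$. Explicitly,
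\[
\sigma_*=k\tan(k/2)=3.5502\ldots,\qquad\text{where}\quad 4k\tan(k/2)-k^2=\pi^2,\quad 0<k<\pi .
\]

\begin{theorem}\label{thm:square}
Let $L=1$.
\begin{enumerate}[a.]
\item There are no degeneracies for $0<\sigma\le\sigma_*$, and $\inf\Sigma_1=\sigma_*$.
\item For every $\sigma>0$ there are only finitely many degeneracies.
\item The accumulation points of $\Sigma_1$ are exactly the numbers $\sigma_{n,j}$. A bounded interval contains finitely many of them, and each is approached only from the right.
\end{enumerate}
\end{theorem}

\subsection{Other rectangles}

For irrational $L^2$, it is shown in \cite[Theorem 1.2]{RW} that $\inf\Sigma_L=0$. In fact every non-square rectangle, including those with rational $L^2$, differs from the square on every interval of parameters.

\begin{theorem}\label{thm:dense}
If $L\neq1$, then $\Sigma_L$ is countable and dense in $(0,\infty)$. It remains dense if only degeneracies with all four indices positive are allowed.
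\end{theorem}

So double eigenvalues cannot be avoided. With countably many exceptions, nothing worse occurs, and the finiteness in Theorem~\ref{thm:square}(b) persists.

\begin{theorem}\label{thm:generic}
There is a countable set $\mathcal E\subset(0,\infty)^2$ such that, if $L\ne1$ and $(L,\sigma)\notin\mathcal E$, then only finitely many eigenvalues are multiple, and each of them is double. In particular, for all but countably many $L$ this holds for every $\sigma>0$.
\end{theorem}

\subsection{Bounds valid for all parameters}

The next two theorems have no exceptional set and no Diophantine hypothesis.

\begin{theorem}\label{thm:bounded}
For every $L>0$ and $\sigma>0$, the multiplicities in the Robin spectrum are bounded. More precisely, there is an absolute constant $C_0$ such that, for every $L$ and $\sigma$, all but finitely many eigenvalues have multiplicity at most $C_0$. If $L^2$ is rational, $C_0$ may be replaced by $2$.
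\end{theorem}

\begin{theorem}\label{thm:count}
There is an absolute constant $C$ such that for all $L>0$, $\sigma>0$ and $N\ge3$, at most $C(\log N)^C$ of the first $N$ eigenvalues, counted with multiplicity, are degenerate.
\end{theorem}

\begin{corollary}\label{cor:square}
All multiplicities of the square are $O\big((\log(2+\sigma))^C\big)$, with an absolute implied constant. They are at most $4$ for all $\sigma$ outside a set with no finite accumulation point.
\end{corollary}

The closest earlier statement is \cite[Theorem 1.3]{RW}. For badly approximable $L^2$ and small $\sigma$, it asserts that the multiplicities are at most $3$ (at most $2$ if $L$ is also badly approximable), and that $O(\sqrt\lambda)$ of the eigenvalues up to $\lambda$ are multiple. Its proof relies on an intermediate claim that is contradicted by Theorem~\ref{thm:dense}; see Remark~\ref{rem:RW}. We make no use of it. Theorem~\ref{thm:count} replaces $\sqrt\lambda$ by a power of $\log\lambda$, for all parameters.

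The proofs of Theorems~\ref{thm:square}--\ref{thm:generic} are elementary. For Theorem~\ref{thm:bounded} we use the determinant method of Bombieri and Pila \cite{BP}, and for Theorem~\ref{thm:count} the sharpening by Binyamini, Novikov and Zak \cite{BNZ} of the Pila--Wilkie counting theorem. As is customary in applications of these methods, algebraic families of solutions are excluded by means of Ax's theorem \cite{Ax}.

Two questions are left open. We do not know whether the finiteness assertion of Theorem~\ref{thm:generic} also holds on $\mathcal E$, or whether one absolute constant bounds every multiplicity of every rectangle for all $\sigma>0$.

\section{The one-dimensional problem}

The left side of \eqref{eq:secular} maps $k\in(0,\infty)$ onto $(-\pi,\infty)$ and has positive derivative. Hence \eqref{eq:secular} defines $k_\nu(\sigma)$ for all real $\nu>-1$, analytically in $(\nu,\sigma)$. It is increasing in $\nu$, and $\pi\nu<k_\nu<\pi(\nu+1)$. We extend \eqref{eq:Lambda} and \eqref{eq:eps} to real indices, and write
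\[
\mu_\nu(\sigma)=k_\nu(\sigma)^2,\qquad a(\sigma)=\frac{4\sigma^2(3+\sigma)}{3\pi^2}.
\]
Squaring \eqref{eq:secular} gives
\begin{equation}\label{eq:epsk}
\eps_\nu=4\sigma-4k\arctan(\sigma/k)+4\arctan^2(\sigma/k),\qquad k=k_\nu(\sigma).
\end{equation}

\begin{lemma}\label{lem:1d}
Let $\sigma>0$ and $\nu\ge0$.
\begin{enumerate}[a.]
\item We have $0<\eps_\nu<4\sigma$, and $\eps_\nu\le a(\sigma)/\nu^2$ if $\nu>0$.
\item The function $x\mapsto\eps_{\sqrt x}(\sigma)$ is strictly decreasing and strictly convex on $[0,\infty)$.
\item We have $\partial_\sigma\mu_\nu=4\mu_\nu/(\mu_\nu+\sigma^2+2\sigma)$. The function $\sigma\mapsto\eps_\nu(\sigma)$ increases strictly from $0$ to $\infty$.
\item For fixed $\sigma$ and large $\nu$ we have $\eps_\nu=f(\nu^{-2})$, where $f$ is holomorphic near $0$, $f(0)=0$ and $f'(0)=a(\sigma)$.
\item For fixed $\nu$ and $\sigma\to\infty$ we have $\mu_\nu=\pi^2(\nu+1)^2\big(1-4/\sigma+O(\sigma^{-2})\big)$.
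\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use \eqref{eq:eps} and \eqref{eq:epsk}, together with $k_\nu>\pi\nu$ and $0<s-\arctan s<s^3/3$ for $s>0$.

(b) Regard $X=\pi^2\nu^2$ as a function of $\mu=k^2$, and put
\[
A=\frac2k\arctan\frac\sigma k=\int_0^\sigma\frac{2\,ds}{\mu+s^2},\qquad B=\frac{2\sigma}{\mu+\sigma^2}.
\]
By \eqref{eq:secular}, $\pi\nu=k(1-A)$ and $\pi\,d\nu/dk=1+B$. Therefore $dX/d\mu=(1-A)(1+B)$. For $\nu>0$ we have $A<1$, and the integral representation gives $0<B<A$ and $A'<B'<0$, where primes denote $d/d\mu$. It follows that
\[
0<\frac{dX}{d\mu}<1,\qquad \frac{d^2X}{d\mu^2}=-A'(1+B)+(1-A)B'>B'-A'>0 .
\]
So $\mu$ is a strictly concave function of $X$ with slope greater than $1$, and $\eps_\nu=X+4\sigma-\mu$ has the stated properties. They extend to $X=0$ by continuity.

(c) The formula, which is standard, follows by differentiating \eqref{eq:secular}. It shows that $\partial_\sigma\eps_\nu>0$. The limits follow from (a) and from the boundedness of $\mu_\nu$.

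(d) Put $t=k^{-2}$. Both $\eps_\nu=\pi^2a(\sigma)t+O(t^2)$ and $\nu^{-2}=\pi^2t(1-A)^{-2}=\pi^2t+O(t^2)$ are holomorphic functions of $t$ near $0$. Invert the second one.

(e) Rewrite \eqref{eq:secular} as $k+2\arctan(k/\sigma)=\pi(\nu+1)$ and expand.
\end{proof}

From now on let $\theta=L^{-2}$ and $\tilde\eps_m=\theta\,\eps_m(L\sigma)$, so that
\begin{equation}\label{eq:main}
\Lambda_{L;n,m}(\sigma)=\pi^2(n^2+\theta m^2)+4\sigma(1+1/L)-\eps_n-\tilde\eps_m .
\end{equation}
By Lemma~\ref{lem:1d}(b), this is a strictly concave function of $(n^2,m^2)$. It therefore takes each value at most twice on a line, and we obtain the following.

\begin{corollary}\label{cor:line}
If three distinct pairs $(n_i,m_i)$ give the same eigenvalue, then the points $(n_i^2,m_i^2)$ are not collinear.
\end{corollary}

\section{Degeneracies for the square: proof of Theorem \ref{thm:square}}

Let $L=1$. Since $k_n$ increases with $n$, the indices of a degeneracy can be arranged so that $n<n'\le m'<m$. For any such quadruple put $j=n^2+m^2-n'^2-m'^2$ and
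\[
D(\sigma)=\Lambda_{1;n,m}(\sigma)-\Lambda_{1;n',m'}(\sigma)=\pi^2j-\eps_n-\eps_m+\eps_{n'}+\eps_{m'} .
\]
The assertion $j\ge1$ in the next lemma can also be deduced from \cite[Proposition 7.1]{GH}.

\begin{lemma}\label{lem:key}
If $D(\sigma)=0$ for some $\sigma>0$, then $j\ge1$ and
\begin{equation}\label{eq:key}
0<\eps_n(\sigma)-\pi^2j<2\eps_{n'}(\sigma).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $j\le0$. Then $y=n'^2+m'^2-n^2$ is at least $m^2$, and Lemma~\ref{lem:1d}(b) gives
\[
\eps_n+\eps_m\ge\eps_n+\eps_{\sqrt y}>\eps_{n'}+\eps_{m'} .
\]
So $D(\sigma)<0$, a contradiction. For \eqref{eq:key}, note that $\eps_n-\pi^2j=\eps_{n'}+(\eps_{m'}-\eps_m)$ and $0<\eps_{m'}-\eps_m<\eps_{n'}$.
\end{proof}

If $D$ has a zero, then $D(0+)=\pi^2j\ne0$. As $D$ is analytic, it has finitely many zeros in any bounded interval.

\begin{proposition}\label{prop:seq}
Let $\sigma_i\to\bar\sigma<\infty$, and suppose that there is a degeneracy at each $\sigma_i$, the quadruples being pairwise distinct. Then $\bar\sigma=\sigma_{n,j}$ for some $n,j$, and $\sigma_i>\bar\sigma$ for infinitely many $i$.
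\end{proposition}

\begin{proof}
Let $S=\sup\sigma_i$. By \eqref{eq:key} and Lemma~\ref{lem:1d}(c), we have $\pi^2\le\pi^2j<\eps_n(S)$. By Lemma~\ref{lem:1d}(a), this leaves finitely many possibilities for $(n,j)$. Pass to a subsequence on which $n$ and $j$ are constant. Since
\[
m\le m^2-m'^2=j+n'^2-n^2,
\]
each value of $n'$ occurs in only finitely many quadruples. Hence $n'\to\infty$, and \eqref{eq:key} gives
\[
0<\eps_n(\sigma_i)-\pi^2j<2a(S)/n'^2\longrightarrow0 .
\]
Thus $\sigma_i>\sigma_{n,j}$ and $\sigma_i\to\sigma_{n,j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
Part (b) follows from Proposition~\ref{prop:seq} applied to a constant sequence.

Next consider (c). A convergent sequence of distinct elements of $\Sigma_1$ involves infinitely many quadruples. So the proposition shows that each accumulation point is some $\sigma_{n,j}$, and that it is not approached from the left. Moreover $\sigma_{n,j}\le S$ means $\pi^2j\le\eps_n(S)$, which holds for only finitely many $(n,j)$.

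Conversely, fix $n\ge0$ and $j\ge1$. Let $n'$ be large, with $j+n'^2-n^2$ odd, and define
\[
m'=\tfrac12(j+n'^2-n^2-1),\qquad m=m'+1 .
\]
Then $n<n'\le m'<m$ and $n^2+m^2-n'^2-m'^2=j$. At $\sigma_{n,j}$ we have $D=\eps_{n'}+\eps_{m'}-\eps_m>0$. On the other hand, for fixed $\eta>0$,
\[
\lim_{n'\to\infty}D(\sigma_{n,j}+\eta)=\pi^2j-\eps_n(\sigma_{n,j}+\eta)<0 .
\]
Hence $\Sigma_1$ meets $(\sigma_{n,j},\sigma_{n,j}+\eta)$. This proves (c).

Finally, if $\sigma\in\Sigma_1$, then Lemma~\ref{lem:key} gives $\eps_0(\sigma)\ge\eps_n(\sigma)>\pi^2$, so $\sigma>\sigma_*$. Together with (c), this proves (a).
\end{proof}

\section{Degeneracies for rectangles: proof of Theorems \ref{thm:dense} and \ref{thm:generic}}

Let $L\ne1$. We now arrange the indices of a degeneracy so that $n<n'$ and $m>m'$, and put $D(\sigma)=\Lambda_{L;n,m}(\sigma)-\Lambda_{L;n',m'}(\sigma)$.

\begin{lemma}\label{lem:nonzero}
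The analytic function $D$ does not vanish identically.
\end{lemma}

\begin{proof}
Let $U=(n'+1)^2-(n+1)^2>0$ and $V=\theta\big((m+1)^2-(m'+1)^2\big)$. By Lemma~\ref{lem:1d}(e),
\[
\pi^{-2}D(\sigma)=(V-U)-\frac4\sigma\Big(\frac VL-U\Big)+O(\sigma^{-2}).
\]
The two coefficients cannot both vanish, since $L\ne1$.
\end{proof}

\subsection{Density of the degenerate parameters}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Countability follows from Lemma~\ref{lem:nonzero}. Given $0<\sigma_1<\sigma_2$, we find positive indices for which $D(\sigma_1)$ and $D(\sigma_2)$ have opposite signs.

Suppose first that $\theta$ is irrational. We adapt the construction of \cite[Lemma 4.2]{RW}. Take $n=1$, $m=r+1$ and $m'=r-1$. For fixed $\sigma$ and $n',r\to\infty$, \eqref{eq:main} gives
\[
D(\sigma)=\pi^2(1+4\theta r-n'^2)-\eps_1(\sigma)+o(1).
\]
Fix a closed interval $J\subset(\eps_1(\sigma_1),\eps_1(\sigma_2))$ of positive length. By Weyl's theorem, the numbers $n'^2/(4\theta)$ are equidistributed modulo $1$. So for infinitely many $n'$ there is an integer $r$ with $\pi^2(1+4\theta r-n'^2)\in J$, and then $r\to\infty$ with $n'$. For large $n'$ of this kind, $D(\sigma_1)>0>D(\sigma_2)$.

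Now suppose that $\theta$ is rational. For rational $r\in(0,\sqrt3L)$, define rational numbers $p>q>0$ by $p-q=r$ and $p+q=3L^2/r$. Then
\[
\theta(p^2-q^2)=3,\qquad 4pq=9L^4r^{-2}-r^2,
\]
and the values of $pq$ are dense in $(0,\infty)$. Take $(n,n',m,m')=(s,2s,sp,sq)$, where $s$ runs through the positive integers for which $sp,sq\in\Z$. Then $n^2+\theta m^2=n'^2+\theta m'^2$, so by Lemma~\ref{lem:1d}(d)
\[
\lim_{s\to\infty}s^2D(\sigma)=-\frac34a(\sigma)+\frac{3a(L\sigma)}{(pq)^2}
=\frac{3a(\sigma)}{(pq)^2}\left(L^2\,\frac{3+L\sigma}{3+\sigma}-\frac{(pq)^2}4\right).
\]
Since $L\ne1$, the function $L^2(3+L\sigma)/(3+\sigma)$ is strictly monotone. Choose $r$ so that $(pq)^2/4$ lies strictly between its values at $\sigma_1$ and $\sigma_2$, and then take $s$ large.
\end{proof}

\begin{remark}\label{rem:RW}
Theorem 4.4(a) of \cite{RW} (in the arXiv version dated October 2021) states that, for badly approximable $L^2$ and small $\sigma$, no degeneracy has all four indices positive. The first construction above gives counterexamples. The proof there uses the inequality $|n^2-n'^2|^{-1}\gg n^{-2}+n'^{-2}$, which fails when $n$ is fixed and $n'\to\infty$. We do not know whether the multiplicity bounds of \cite[Theorem 1.3]{RW}, which are deduced from that statement, hold for every badly approximable $L^2$.
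\end{remark}

\subsection{Curves of degeneracies}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
For $n<n'$ put $G_{n,n'}(\sigma)=\sigma^{-2}(\mu_{n'}(\sigma)-\mu_n(\sigma))$. With $w=\sigma^2+2\sigma$, Lemma~\ref{lem:1d}(c) gives
\[
\frac{G_{n,n'}'}{G_{n,n'}}=\frac{4w}{(\mu_n+w)(\mu_{n'}+w)}-\frac2\sigma<\frac4w-\frac2\sigma<0 .
\]
Also $G_{n,n'}$ tends to $\infty$ at $0$ and to $0$ at $\infty$. So it is a decreasing analytic diffeomorphism of $(0,\infty)$.

By \eqref{eq:Lambda}, a quadruple with $n<n'$ and $m>m'$ is a degeneracy at $(L,\sigma)$ exactly when $G_{n,n'}(\sigma)=G_{m',m}(L\sigma)$. Equivalently,
\[
L\sigma=\psi(\sigma),\qquad\text{where}\quad\psi=G_{m',m}^{-1}\circ G_{n,n'} .
\]
The function $\psi$ is an increasing analytic bijection of $(0,\infty)$, and for all $s>0$
\begin{equation}\label{eq:psi}
\frac{\psi(s)^2}{s^2}=\frac{\mu_m(\psi(s))-\mu_{m'}(\psi(s))}{\mu_{n'}(s)-\mu_n(s)}
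=\frac{\pi^2(m^2-m'^2)+O(\psi(s))}{\pi^2(n'^2-n^2)+O(s)},
\end{equation}
with absolute implied constants. Letting $s\to0$, we see that $\psi$ determines the number $\ell=\lim_{s\to0}\psi(s)/s$, and that
\begin{equation}\label{eq:ell}
m^2-m'^2=\ell^2(n'^2-n^2).
\end{equation}

There are countably many functions $\psi$, and two different ones agree on a discrete set. Hence the set $\mathcal E$ of pairs $(L,\sigma)$ for which $L\sigma=\psi(\sigma)$ holds with two different functions $\psi$ is countable.

Let $L\neq1$ and $(L,\sigma)\notin\mathcal E$. Then all degeneracies at $(L,\sigma)$ have the same $\psi$, and hence the same $\ell$. If three pairs $(n_i,m_i)$ gave the same eigenvalue, then by \eqref{eq:ell} the points $(n_i^2,m_i^2)$ would be collinear. This contradicts Corollary~\ref{cor:line}.

Suppose that there are infinitely many degeneracies. Since $n'\le n'^2-n^2$ and $m\le\ell^2(n'^2-n^2)$, the difference $n'^2-n^2$ tends to infinity along them. Passing to the limit in \eqref{eq:psi} for each fixed $s$, we get $\psi(s)=\ell s$ identically. Taking $s=\sigma$ gives $\ell=L$. So each of these quadruples is a degeneracy for this $L$ and every Robin parameter, contradicting Lemma~\ref{lem:nonzero}.
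\end{proof}

\section{Algebraic independence of the frequencies}

The frequency $\kappa=k_\nu(L\sigma)/L$ belonging to a side of length $L$ is the positive solution of
\begin{equation}\label{eq:kappa}
L\kappa-2\arctan(\sigma/\kappa)=\pi\nu .
\end{equation}
We need to know that frequencies satisfy no unexpected relations when their indices vary algebraically. We use the following case of Ax's theorem \cite[Theorem 3]{Ax}. If $y_1,\dots,y_s$ $(s\ge1)$ are complex-valued analytic functions on an interval, linearly independent over $\Q$ modulo constants, then
\[
\operatorname{tr.deg}_\C\C(y_1,\dots,y_s,e^{y_1},\dots,e^{y_s})\ge s+1 .
\]

\begin{proposition}\label{prop:indep}
Let $\sigma,L_1,\dots,L_r>0$. Let $\kappa_1(t),\dots,\kappa_r(t)$ be pairwise distinct, nonconstant, positive analytic functions on an interval. Suppose that each function
\[
\pi\nu_j=L_j\kappa_j-2\arctan(\sigma/\kappa_j)
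\]
is algebraic over $\R(t)$. Then $\kappa_1,\dots,\kappa_r$ are algebraically independent over $\C(t)$.
\end{proposition}

\begin{proof}
The field $F=\C(t,\nu_1,\dots,\nu_r)$ has transcendence degree $1$ over $\C$. Put $\alpha_j=2\arctan(\sigma/\kappa_j)$. Both
\[
\alpha_j=L_j\kappa_j-\pi\nu_j\qquad\text{and}\qquad e^{i\alpha_j}=\frac{\kappa_j+i\sigma}{\kappa_j-i\sigma}
\]
lie in $F(\kappa_j)$. By Ax's theorem, whenever some of the $\alpha_j$ are linearly independent over $\Q$ modulo constants, the corresponding $\kappa_j$ are algebraically independent over $F$. So it is enough to exclude a linear relation.

Take a shortest relation, say $\sum_{j\le s}c_j\alpha_j=\text{const}$ with nonzero integers $c_j$. Then $s\ge2$, because the $\alpha_j$ are nonconstant. By minimality, $\kappa_1,\dots,\kappa_{s-1}$ are algebraically independent over $F$. The relation gives
\[
\kappa_s=\beta+\sum_{j<s}\gamma_j\kappa_j,\qquad \beta\in F,\quad\gamma_j\in\R\setminus\{0\}.
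\]
Exponentiating the relation also gives
\[
\prod_{j\le s}\Big(\frac{\kappa_j+i\sigma}{\kappa_j-i\sigma}\Big)^{c_j}=\text{const}.
\]
All numerators and denominators here have degree one in the polynomial ring $F[\kappa_1,\dots,\kappa_{s-1}]$. By unique factorization, the factor $\kappa_1+i\sigma$ must be proportional to another of them, and the only candidates are $\kappa_s\pm i\sigma$. Comparing the coefficients of $\kappa_1$, we get $\kappa_s\pm i\sigma=\gamma_1(\kappa_1+i\sigma)$. Imaginary parts give $\gamma_1=\pm1$, and real parts give $\kappa_s=\gamma_1\kappa_1$. As both functions are positive, $\kappa_s=\kappa_1$, a contradiction.
\end{proof}

Below, \emph{definable} refers to the real field with the function $\tan|_{[0,\pi/4]}$ adjoined. This structure is o-minimal \cite{vdD1}. By the double angle formula, $\arctan$ is definable. Hence, by \eqref{eq:kappa}, so is $\Lambda_{L;\nu_1,\nu_2}(\sigma)$ as a function of all four variables.

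\begin{corollary}\label{cor:zeros}
For every $d$ there is a constant $C(d)$ such that, for all $L,\sigma,\lambda>0$ and every nonzero real polynomial $P$ of degree at most $d$, the system
\[
\Lambda_{L;\nu_1,\nu_2}(\sigma)=\lambda,\qquad P(\nu_1^2,\nu_2^2)=0
\]
has at most $C(d)$ solutions $(\nu_1,\nu_2)\in[0,\infty)^2$.
\end{corollary}

\begin{proof}
The solution sets form a definable family. In a definable family of finite sets the cardinalities are bounded \cite[Chapter 3]{vdD2}, so it suffices to prove finiteness.

If the first equation has more than one solution, it defines the graph of a decreasing function $\nu_2(\nu_1)$ on a compact interval, analytic up to and including the endpoints. If $P(\nu_1^2,\nu_2^2)$ had infinitely many zeros on this graph, it would vanish identically there. Then $\nu_2$ would be algebraic over $\R(t)$, where $t=\nu_1$. Of the two corresponding frequencies, one is strictly increasing and the other strictly decreasing. They satisfy $\kappa_1^2+\kappa_2^2=\lambda$, contrary to Proposition~\ref{prop:indep}.
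\end{proof}

\section{Boundedness of multiplicities: proof of Theorem \ref{thm:bounded}}

Fix $L$ and $\sigma$; implied constants in this section may depend on them. Let $\lambda$ be a large eigenvalue. List the pairs giving $\lambda$ as $(n_i,m_i)$, $1\le i\le h$, with $n_i$ increasing and therefore $m_i$ decreasing.

\begin{lemma}\label{lem:spacing}
For $1<i<h$ we have $n_i^2\gg\sqrt\lambda$ and $m_i^2\gg\sqrt\lambda$.
\end{lemma}

\begin{proof}
Let $(n,m)$ and $(n',m')$ be two of the pairs, with $n<n'$. By \eqref{eq:main},
\[
n'^2-n^2=\theta(m^2-m'^2)+O(1).
\]
Since $n'^2-n^2\ge n'$ and $m^2-m'^2\ge m$, both differences are $\gg\max(n',m)-O(1)$. Also $\max(n',m)\gg\sqrt\lambda$. Hence $n'^2\gg\sqrt\lambda$ and $m^2\gg\sqrt\lambda$. Apply this to consecutive pairs.
\end{proof}

\subsection{Rational $L^2$}

Let $q\theta\in\Z$ with $q$ a positive integer, and suppose that $h\ge3$. The number $J=n_1^2+\theta m_1^2-n_2^2-\theta m_2^2$ lies in $q^{-1}\Z$, and by \eqref{eq:main}
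\[
\eps_{n_1}-\pi^2J=\eps_{n_2}+(\tilde\eps_{m_2}-\tilde\eps_{m_1}).
\]
The right side is positive, and by Lemma~\ref{lem:spacing} it is $O(\lambda^{-1/2})$.

However, the positive numbers of the form $\eps_n-\pi^2J$, with $n\ge0$ and $0\ne J\in q^{-1}\Z$, are bounded away from zero. Indeed, those with $J<0$ exceed $\pi^2/q$, and only finitely many have $J>0$. So $J=0$ when $\lambda$ is large.

Exchanging the roles of the two sides of the rectangle, we get in the same way $n_3^2+\theta m_3^2=n_2^2+\theta m_2^2$. This contradicts Corollary~\ref{cor:line}. Hence $h\le2$ for large $\lambda$.

\subsection{Arbitrary $L$}

The key point is that the expansion at infinity in Lemma~\ref{lem:1d}(d) allows a single auxiliary curve to serve for the whole level set, apart from its two extreme points.

\begin{proposition}\label{prop:det}
If $\lambda$ is sufficiently large, then the points $(n_i^2,m_i^2)$ with $1<i<h$ lie on one algebraic curve of degree at most $34$.
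\end{proposition}

\begin{proof}
Put $T=\pi^{-2}(\lambda-4\sigma(1+1/L))$. For each of the points $(x,y)=(n_i^2,m_i^2)$ in question, put
\[
z=x+\theta y-T,\qquad w=(T-x)/\theta,\qquad\text{so that}\quad y=w+z/\theta .
\]
By \eqref{eq:main} and Lemma~\ref{lem:1d}(d), we have $z=f_1(1/x)+f_2(1/y)$. Here $f_1,f_2$ are holomorphic near $0$, vanish at $0$, and do not depend on $T$. By Lemma~\ref{lem:spacing},
\[
T^{1/2}\ll x,y,w\ll T,\qquad z\ll T^{-1/2}.
\]
With $u=1/x$ and $v=1/w$, the equation for $z$ becomes
\[
z=f_1(u)+f_2\Big(\frac v{1+vz/\theta}\Big).
\]
By the implicit function theorem at the origin, $z=Z(u,v)$ for large $T$, where $Z$ is holomorphic near $(0,0)$ and independent of $T$.

Let $d=34$ and $K=4d$. For $b+c\le d$, expand
\[
x^by^c=\sum_{s=0}^c\binom cs\theta^{-s}x^bw^{c-s}Z(u,v)^s,
\]
and replace each $Z^s$ by the terms of degree less than $K$ in its Taylor series. The resulting error is $O(T^{d-K/2})=O(T^{-d})$. The main term is a linear combination of monomials $x^\alpha w^\beta$ with $\alpha,\beta>-K$ and $\alpha+\beta\le d$. Since $w$ is a linear function of $x$, we obtain
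\begin{equation}\label{eq:approx}
x^by^c=\frac{Q_{b,c}(x)}{(xw)^K}+O(T^{-d}).
\end{equation}
Here $Q_{b,c}$ is a polynomial of degree at most $2K+d$, which depends on $T$ but not on the point. Such polynomials form a space of dimension $r=9d+1=307$, whereas the number of monomials $x^by^c$ is $M=\binom{d+2}2=630$.

Take any $M$ of our points, and form the $M\times M$ integer matrix of the values of these monomials. By \eqref{eq:approx}, it is the sum of a matrix of rank at most $r$ with entries $O(T^d)$ and a matrix with entries $O(T^{-d})$. Expand the determinant multilinearly in the columns. Every term using more than $r$ columns of the first matrix vanishes, so the determinant is
\[
\ll T^{dr-d(M-r)}=T^{-16d}.
\]
Being an integer, it is zero for large $T$. Thus the matrix of the values of the $M$ monomials at all our points has rank less than $M$. (This is trivial if there are fewer than $M$ points.) A nonzero vector in its kernel gives the required polynomial.
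\end{proof}

By Proposition~\ref{prop:det} and Corollary~\ref{cor:zeros}, we have $h\le C(34)+2$ for all sufficiently large $\lambda$. This proves Theorem~\ref{thm:bounded}, with $C_0=C(34)+2$. \qed

\section{The number of degenerate eigenvalues: proof of Theorem \ref{thm:count}}

For $X\subset\R^n$, let $X^{\rm alg}$ be the union of the connected semialgebraic subsets of $X$ of positive dimension. Binyamini, Novikov and Zak \cite[Theorem 1]{BNZ} proved the following. If $X$ is definable in the structure of restricted sub-Pfaffian sets, with format $\mathcal F$ and degree $\mathcal D$, then the number of rational points of height at most $H$ in $X\setminus X^{\rm alg}$ is bounded by a polynomial in $\mathcal D$ and $\log H$ that depends only on $\mathcal F$.

The function $\tan|_{[0,\pi/4]}$ is restricted Pfaffian. Moreover, the fibres of a definable family have bounded format and degree, since these do not depend on the values of real parameters \cite[\S2.1]{BNZ}. So for a definable family there is one constant $C$ such that every fibre $X$ satisfies
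\begin{equation}\label{eq:BNZ}
\#\big((X\setminus X^{\rm alg})\cap\Z^n\cap[0,H]^n\big)\le C(\log H)^C,\qquad H\ge3 .
\end{equation}

\begin{proposition}\label{prop:count}
There is an absolute constant $C$ such that, for all $L,\sigma>0$ and $H\ge3$, there are at most $C(\log H)^C$ degeneracies with all indices at most $H$.
\end{proposition}

\begin{proof}
Let $X_{L,\sigma}$ be the set of $(\nu_1,\nu_2,\nu_3,\nu_4)\in[0,\infty)^4$ such that
\[
\Lambda_{L;\nu_1,\nu_2}(\sigma)=\Lambda_{L;\nu_3,\nu_4}(\sigma),\qquad(\nu_3,\nu_4)\neq(\nu_1,\nu_2),
\]
with the further condition $(\nu_3,\nu_4)\ne(\nu_2,\nu_1)$ when $L=1$. These sets form a definable family, and their integer points are the degeneracies. By \eqref{eq:BNZ}, it suffices to show that $X_{L,\sigma}^{\rm alg}$ is empty.

Otherwise $X_{L,\sigma}$ contains a nonconstant analytic arc $(\nu_j(t))_{j\le4}$ whose coordinates are algebraic over $\R(t)$. Let $L_1=L_3=1$ and $L_2=L_4=L$, and let $\kappa_j(t)$ be the frequency of index $\nu_j(t)$ for the length $L_j$. Then
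\[
\kappa_1^2+\kappa_2^2=\kappa_3^2+\kappa_4^2,
\]
and not all the $\kappa_j$ are constant. By Proposition~\ref{prop:indep}, the distinct nonconstant functions among them are algebraically independent. Hence some nonconstant function occurs on both sides, say $\kappa_i=\kappa_j$ with $i\in\{1,2\}$ and $j\in\{3,4\}$. The two remaining frequencies are then equal as well.

By \eqref{eq:kappa}, $(L_i-L_j)\kappa_i=\pi(\nu_i-\nu_j)$. Since $\kappa_i$ is transcendental over $\R(t)$, this forces $L_i=L_j$. So either $(\nu_3,\nu_4)=(\nu_1,\nu_2)$, or $L=1$ and $(\nu_3,\nu_4)=(\nu_2,\nu_1)$. Both possibilities are excluded from $X_{L,\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $\lambda_N$ be the $N$-th eigenvalue. If $\Lambda_{L;n,m}\le\lambda_N$, then $n,m<N$, because at least $\max(n,m)$ eigenvalues are strictly smaller than $\Lambda_{L;n,m}$. So each pair $(n,m)$ giving a degenerate eigenvalue at most $\lambda_N$ is the first half of a degeneracy with all indices less than $N$. Apply Proposition~\ref{prop:count} with $H=N$.
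\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:square}]
An eigenvalue of the square of multiplicity at least $5$ comes from at least three pairs $(n_i,m_i)$ with $n_i\le m_i$. Order all these pairs so that $n_1<n_2<n_3<\cdots$. Then $m_1$ is the largest index that occurs.

Lemma~\ref{lem:key} for the second and third pairs gives $\pi^2<\eps_{n_2}\le a(\sigma)/n_2^2$. For the first and second pairs it gives $\pi^2j<\eps_{n_1}<4\sigma$. Therefore
\[
m_1\le m_1^2-m_2^2=j+n_2^2-n_1^2\le\pi^{-2}\big(4\sigma+a(\sigma)\big).
\]
The first assertion now follows from Proposition~\ref{prop:count}. For the second, note that for $\sigma$ in a bounded interval only finitely many quadruples can be involved, and each of them is a degeneracy for only finitely many $\sigma$ in that interval.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

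\bibitem{BNZ} G. Binyamini, D. Novikov and B. Zak, \emph{Wilkie's conjecture for Pfaffian structures}, Ann. of Math. (2) \textbf{199} (2024), 795--821; arXiv:2202.05305.

\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{vdD1} L. van den Dries, \emph{A generalization of the Tarski--Seidenberg theorem, and some nondefinability results}, Bull. Amer. Math. Soc. (N.S.) \textbf{15} (1986), 189--193.

\bibitem{vdD2} L. van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge University Press, 1998.

\bibitem{GH} K. Gittins and B. Helffer, \emph{Courant-sharp Robin eigenvalues for the square and other planar domains}, Port. Math. \textbf{76} (2019), 57--100; arXiv:1812.09344.

\bibitem{RW} Z. Rudnick and I. Wigman, \emph{The Robin problem on rectangles}, J. Math. Phys. \textbf{62} (2021), 113503; arXiv:2103.15129.

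\bibitem{RWtri} Z. Rudnick and I. Wigman, \emph{On the Robin spectrum for the equilateral triangle}, J. Phys. A \textbf{55} (2022), 254004; arXiv:2201.01117.

\end{thebibliography}

\end{document}
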